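\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bz}{{\bar z}}
\newcommand{\tY}{\tilde Y}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tsig}{\tilde\sigma}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\tkap}{\tilde\kappa}
\newcommand{\tdel}{\tilde\delta}
\newcommand{\tm}{\tilde m}

\begin{document}
\title{The complete solution space of Kerr-Schild form\\ in Newman-Unti gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao and Zhao expanded complex vacuum Kerr-Schild metrics around null infinity in Newman-Unti gauge and were left with an infinite tower of constraints. We solve these constraints to all orders. Every formal solution belongs to one of three families in closed form: their pp-waves, radiating half-flat metrics with two free functions of two variables, and Kerr-type metrics without news. The admissible shears are exactly the squares $[p(u,z)\bz+q(u,z)]^2$. The main step is to prove that the Kerr-Schild vector is geodesic. In split signature this does not follow from the Einstein equation alone, and we construct counterexamples from the heat equation. We also classify, without gauge or fall-off conditions, the non-flat complex vacuum Kerr-Schild metrics with a geodesic vector.
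\end{abstract}

\section{Introduction}

Kerr-Schild metrics give the simplest exact realization of the classical double copy \cite{MOW}. In four dimensions the real Lorentzian vacuum solutions of this form are all known \cite{KS,DKS,Exact}. Their null vector is geodesic and shear-free, and the field equations are linear in the deformation. Much recent work concerns complex metrics, or real metrics of split signature, for which the picture is less complete. The Lorentzian solutions can be complexified \cite{MH}. Tod \cite{Tod} constructed a half-flat Kerr-Schild metric from any null self-dual Maxwell field, and the self-dual black holes are of this kind \cite{Kim,Desai,AAS}. However, as emphasized in \cite{AGH}, the Lorentzian classification extends only in part to complex metrics.

Mao and Zhao \cite{MZ} approached the problem from null infinity. They imposed the Kerr-Schild form in the Newman-Unti (NU) gauge \cite{NU} and integrated the Einstein equation in powers of $1/r$. The Kerr-Schild form then leaves one nonlinear constraint at each order. They gave particular solutions of the first three constraints and one exact family, consisting of pp-waves. They expected the higher orders to put no further restriction on the shear. Asymptotic versions of the double copy \cite{GGMPP,AK,MZWeyl} and the self-dual and algebraically special solution spaces \cite{MZSD,MZtwist} have also been studied, but to our knowledge the constraints of \cite{MZ} have remained unsolved.

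In this paper we solve them completely. The result is the list \eqref{solA}--\eqref{solC}, and no convergence of the expansion is assumed in deriving it. Apart from the pp-waves, the only solutions with news are
\begin{equation}
\td s^2=-2\td u\td r+2r^2\td z\td\bz+\frac1r\big[p\,\td u+r(p\bz+q)\td z\big]^2 ,
\end{equation}
where $p(u,z)$ and $q(u,z)$ are arbitrary. The higher orders do restrict the shear, and some of the low-order data proposed in \cite{MZ} do not extend to solutions.

The difficulty is that the acceleration of a complex Kerr-Schild vector is only required to be null. We show by examples that non-geodesic vacuum solutions exist, and that the Einstein equation does not linearize for them. In the expansion at null infinity the acceleration could first appear at an arbitrarily high order, so we exclude it through exact integrability conditions. The geodesic case can be solved in any gauge. Besides the complexified Lorentzian families, it contains exactly one more, which extends Tod's metrics by a free function of two variables.

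The paper is organized as follows. Section 2 states the problem in NU gauge. In section 3 we derive the field equations of a general complex Kerr-Schild metric, solve the geodesic case and give the non-geodesic examples. In section 4 we determine the solution space. Section 5 discusses some consequences.

\section{The Newman-Unti gauge}

We use the coordinates $(u,r,z,\bz)$ of \cite{MZ}, with $z$ and $\bz$ independent, and the flat metric
\begin{equation}
\eta=-2\td u\td r+2r^2\td z\td\bz .
\end{equation}
A deformation $h=\phi\,k^2$ preserves the NU gauge when $k_r=0$. Since $k$ is null, one can then take $k_\bz=0$, up to exchanging $z$ and $\bz$. The problem of \cite{MZ} is to find the Ricci-flat metrics $g=\eta+h$ with
\begin{gather}
h=g_{uu}\td u^2+2g_{uz}\td u\td z+g_{zz}\td z^2 ,\qquad g_{uu}g_{zz}=g_{uz}^2 ,\label{problem}\\
g_{uu}=\frac Mr+\cO(r^{-2}) ,\qquad g_{uz}=\cO(1) ,\qquad g_{zz}=c\,r+\cO(1) .\label{falloff}
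\end{gather}
Here $c$ is the shear and $\p_uc$ is the news.

The components are formal series in $1/r$, with coefficients holomorphic in a domain of $(u,z,\bz)$. This includes real analytic coefficients in split signature. Series with meromorphic coefficients and finitely many positive powers of $r$ form a field, so we may divide by any series that is not identically zero. All classification statements are local and refer to generic points. We write $f\asymp r^a$ when the leading power of $f$ is $r^a$, and $f\simeq f_1$ when two series have the same leading term.

We take two equations from \cite{MZ}. The hypersurface equation $G_{rz}=0$ is
\begin{equation}\label{hyper}
\p_r\Big(r^4\p_r\frac{g_{uz}}{r^2}\Big)=r^2\p_r\frac{\p_\bz g_{zz}}{r^2} .
\end{equation}
Together with \eqref{problem}, its leading order gives
\begin{equation}\label{lead1}
g_{uz}=\tfrac12\p_\bz c+\cO(r^{-1}) ,\qquad 4cM=(\p_\bz c)^2 .
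\end{equation}
If $g_{uu}=0$, then $g_{uz}=0$, and \eqref{hyper} with the fall-off gives $\p_\bz g_{zz}=0$. The Einstein equation then reduces to $\p_u\p_r(g_{zz}/r)=0$, whose solutions are the pp-waves of \cite{MZ}. It remains to treat $g_{uu}\ne0$.

\section{The Kerr-Schild form}

In this section no gauge or fall-off condition is imposed.

\subsection{Connection and field equations}

Write $\eta=-2\td U\td V+2\td Z\td W$. We use the tetrad of \cite{DKS} with two independent functions $Y$ and $\tY$,
\begin{equation}
k=\td U-Y\td W-\tY\td Z+Y\tY\td V ,\qquad m=\td Z-Y\td V ,\qquad \tm=\td W-\tY\td V .
\end{equation}
After a constant Lorentz transformation, any Kerr-Schild metric is locally
\begin{equation}
g=\eta+2Hk^2=2m\tm-2k(\td V-Hk) ,\qquad H\neq0 .
\end{equation}
The exchange $Z\leftrightarrow W$, $Y\leftrightarrow\tY$ reverses the orientation and takes each equation to its \emph{mirror}. The vectors dual to $(m,\tm,k,\td V)$ are
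\begin{equation}
\delta=\p_Z+\tY\p_U ,\quad \tdel=\p_W+Y\p_U ,\quad \Delta=\p_U ,\quad D=\p_V+Y\p_Z+\tY\p_W+Y\tY\p_U .
\end{equation}
We define the spin coefficients by
\begin{equation}
\td Y=\rho\,m+\sigma\tm+\tau k+\kappa\,\td V ,\qquad \td\tY=\tsig m+\trho\,\tm+\ttau k+\tkap\,\td V .
\end{equation}
The vector $k$ is geodesic if and only if $\kappa=\tkap=0$. The commutators are
\begin{equation}\label{comm}
\begin{aligned}
{}[D,\delta]&=\tkap\Delta-\rho\delta-\tsig\tdel , & [D,\Delta]&=-\tau\delta-\ttau\tdel ,\\
[\delta,\tdel]&=(\rho-\trho)\Delta , & [\delta,\Delta]&=-\ttau\Delta ,
\end{aligned}
\end{equation}
and their mirrors.

A basis of self-dual two-forms of $g$ is
\begin{equation}
\Sigma_0=k\wedge m ,\qquad \Sigma_1=m\wedge\tm-k\wedge\td V ,\qquad \Sigma_2=\td W\wedge\td V+Hk\wedge\tm .
\end{equation}
The self-dual connection $(\alpha,\beta,\gamma)$ is fixed by
\begin{equation}
\td\Sigma_0=\alpha\wedge\Sigma_1+\beta\wedge\Sigma_0 ,\quad
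\td\Sigma_1=2\alpha\wedge\Sigma_2+2\gamma\wedge\Sigma_0 ,\quad
\td\Sigma_2=\gamma\wedge\Sigma_1-\beta\wedge\Sigma_2 .
\end{equation}
Using $\td k=-\td Y\wedge\tm-\td\tY\wedge m$ and $\td m=-\td Y\wedge\td V$, one finds
\begin{equation}\label{conn}
\alpha=\td Y-H\kappa\,k ,\qquad \beta=H\kappa\,\tm+Km+Bk ,\qquad \gamma=H\rho\,\tm+Sm+Ck ,
\end{equation}
where
\begin{equation}\label{defs}
K=H\tkap ,\quad S=H\tsig ,\quad B=H(\rho-\trho)-DH ,\quad C=-\delta H-H\ttau-HK .
\end{equation}
The metric is Ricci-flat if and only if the curvature of this connection is self-dual and trace-free \cite{Pleb}, that is,
\begin{equation}\label{curv}
\begin{aligned}
R_\alpha&\equiv\td\alpha+\alpha\wedge\beta=\Psi_2\Sigma_0+\Psi_1\Sigma_1+\Psi_0\Sigma_2 ,\\
R_\beta&\equiv\td\beta-2\alpha\wedge\gamma=-2\Psi_3\Sigma_0+2\Psi_2\Sigma_1+2\Psi_1\Sigma_2 ,\\
R_\gamma&\equiv\td\gamma+\beta\wedge\gamma=\Psi_4\Sigma_0+\Psi_3\Sigma_1-\Psi_2\Sigma_2 .
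\end{aligned}
\end{equation}
The $\Psi_i$ are the self-dual Weyl scalars up to constant factors.

The equation $R_\alpha\wedge k\wedge\tm=0$ reads $2H\kappa\tkap=0$. For a Lorentzian metric $\tkap=\bar\kappa$, so both vanish. Here we can only conclude that $\kappa=0$, up to a mirror. Then $R_\alpha=\td Y\wedge(Km+Bk)$, and hence
\begin{equation}
\Psi_0=\Psi_1=0 ,\qquad \Psi_2=\tau K-\rho B ,\qquad \sigma K=\sigma B=0 .
\end{equation}
In particular, $\tkap\ne0$ implies $\sigma=0$. When $\sigma=0$, the vectors $D$ and $\tdel$ are tangent to totally null planes, as in the spaces of Pleba\'nski and Robinson \cite{PR}. The components of $R_\beta$ and $R_\gamma$ then give
\begin{subequations}\label{FE}
\begin{align}
DK&=B\tkap-\rho K ,\label{Fa}\\
DB&=\tau K-2\rho B ,\label{Fb}\\
\tdel K&=B(\rho+\trho)-2H\rho^2-2\tau K ,\label{Fc}\\
\tdel B&=-\tau(B+2H\rho) ,\label{Fd}\\
\Delta K&=\delta B+B\ttau-2\rho C+2\tau S-2\Psi_3 ,\label{Fe}\\
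DS&=\tkap C-2\rho S ,\label{Ff}\\
DC&=\Psi_3-H\rho\ttau-\tau S ,\label{Fg}\\
\tdel S&=H\delta\rho+(\trho-2\rho)C-H\rho\ttau-\Psi_3 ,\label{Fh}\\
\tdel C&=\Delta(H\rho)-\tau C+H\tau K .\label{Fi}
\end{align}
\end{subequations}
The trace-free Ricci tensor is a $3\times3$ matrix. Its first two rows are contained in $R_\alpha,R_\beta$, and its first two columns in their mirrors. Therefore, when $\kappa=\sigma=\tkap=\tsig=0$, equations \eqref{Fb}--\eqref{Fd}, their mirrors and \eqref{Fi} are already sufficient.

\subsection{Geodesic solutions}\label{geod}

Let $\kappa=\tkap=0$. We first need a form of the complex Goldberg-Sachs theorem \cite{PH}. Suppose $\sigma\neq0$. Then $\beta=0$ and $\Psi_2=0$, so $\td Y\wedge\gamma=\Psi_3\Sigma_0$. Since $\td Y\wedge\Sigma_0\ne0$, this gives $\Psi_3=0$ and $\gamma=f\td Y$ for some function $f$. In the same way $\td f\wedge\td Y=\Psi_4\Sigma_0$ gives $\Psi_4=0$. Thus the self-dual curvature vanishes, and comparison with \eqref{conn} yields
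\begin{equation}\label{GS}
\sigma\ne0\quad\Longrightarrow\quad \beta=0 ,\quad \gamma=\frac{H\rho}{\sigma}\td Y ,\quad \rho^2=\sigma\tsig .
\end{equation}
For a non-flat metric we may therefore assume $\sigma=0$. Up to a mirror there are three cases.

\paragraph{Half-flat metrics.} Let either $\tsig\ne0$, or $\tsig=\trho=0$ and $\rho\ne0$. In the first case the mirror of \eqref{GS} gives $\trho=0$ and $\tilde\beta=\tilde\gamma=0$. In the second, \eqref{Fc} gives $B=2H\rho$, and we insert this in \eqref{Fd} using $\tdel\rho=-\rho\tau$. Both cases lead to $\trho=0$, $DH=-\rho H$ and $\tdel H=-\tau H$. Together with $\kappa=\tkap=\sigma=0$, these equations are the components of
\begin{equation}\label{famII}
\td(Hk\wedge m)=0 ,\qquad \td\tY\wedge k\wedge m=0 .
\end{equation}
Conversely, they make the mirror connection $(\td\tY,0,0)$ flat, so $g$ is half-flat and Ricci-flat.

The form $k\wedge m=(\td U-Y\td W)\wedge(\td Z-Y\td V)$ does not contain $\tY$. Hence \eqref{famII} says that $Hk\wedge m$ is any null self-dual Maxwell field on flat space, and that $\tY$ is any function constant on its null planes. Tod's metrics \cite{Tod} have $\tY$ constant.

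\paragraph{Kerr-type metrics.} Let $\tsig=0$ and $\rho\trho\ne0$. The calculation parallels \cite{DKS}. The commutators give
\begin{equation}
D\rho=-\rho^2 ,\quad \tdel\rho=(\trho-\rho)\tau ,\quad \delta\tau=\Delta\rho-\tau\ttau ,\quad \tdel\tau=-\tau^2 ,
\end{equation}
and their mirrors. Put $t=\tau/\rho$, $\tilde t=\ttau/\trho$ and $B=2\mu\rho^2$. Then \eqref{Fb}--\eqref{Fd} and their mirrors become
\begin{equation}
H=\mu(\rho+\trho) ,\qquad D\mu=0 ,\qquad \tdel\mu=-3\mu\trho\,t ,\qquad \delta\mu=-3\mu\rho\,\tilde t .
\end{equation}
It follows that $C=-\mu\delta\rho-\rho\delta\mu+\mu\rho\ttau$, and
\begin{align*}
-(\tdel+\tau)(\mu\delta\rho)&=3\mu\trho\,t\,\delta\rho+2\mu(\rho-\trho)(\Delta\rho-\tau\ttau) ,\\
-(\tdel+\tau)(\rho\delta\mu)&=\rho(\rho-\trho)\Delta\mu+3\mu\trho(\Delta\rho-t\,\delta\rho)-3\mu(\rho+2\trho)\tau\ttau ,\\
(\tdel+\tau)(\mu\rho\ttau)&=\mu\rho\Delta\trho-\mu(\rho+2\trho)\tau\ttau .
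\end{align*}
So \eqref{Fi} reduces to $\Delta\mu=-3\mu(\tilde t\tau+t\ttau)$. With $P=\mu^{-1/3}$, the field equations are equivalent to
\begin{equation}\label{dP}
\td P=P(\tilde t\,\td Y+t\,\td\tY) .
\end{equation}
Thus $P$ is a function of $Y$ and $\tY$. The identity $\tdel t=-\trho\,t^2$ and its mirror show that it is affine in each of them. This means $P=k(\xi)$ for a constant vector $\xi$, and the solution is
\begin{equation}\label{famI}
H=\frac{\rho+\trho}{k(\xi)^3} ,\qquad \kappa=\sigma=\tkap=\tsig=0 ,\qquad \xi(Y)=\xi(\tY)=0 .
\end{equation}

\paragraph{Kundt waves.} Let $\tsig=\rho=\trho=0$. Then $k\wedge\td k=0$, so $k=F\td x$ with $Y=Y(x)$ and $\tY=\tY(x)$. The level sets of $x$ are null hyperplanes. In the coordinates $x$, $V$, $\zeta=Z-YV$, $\tilde\zeta=W-\tY V$ one has $D=\p_V$, $\delta=\p_\zeta$ and $\tdel=\p_{\tilde\zeta}$. Also $DF=0$, $\tdel F=\tau F$ and $\delta F=\ttau F$. The field equations say that $D(FH)$ depends only on $x$ and that $\tdel\delta(FH)=0$. Hence
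\begin{equation}\label{famIII}
FH=f_0(x)V+f_1(x,\zeta)+f_2(x,\tilde\zeta) .
\end{equation}

We have shown that \emph{a non-flat complex vacuum Kerr-Schild metric with geodesic $k$ is locally given, up to a mirror, by \eqref{famII}, \eqref{famI} or \eqref{famIII}, and all these metrics are Ricci-flat.} The last two families are the complex forms of the Lorentzian ones \cite{DKS,Exact}.

\subsection{Non-geodesic solutions}\label{nongeod}

Let $w(V,x)$ solve the heat equation $\p_xw=\p_V^2w$, with $\p_xw\ne0$. Define $x(V,W)$ by $W=w(V,x)$, and set
\begin{equation}\label{heat}
Y=0 ,\qquad \tY=\p_Vw ,\qquad H=\frac1{Z\,\p_xw} .
\end{equation}
Here $D$ is $\p_V$ at fixed $x$, so $\tkap=\p_V^2w\ne0$. From \eqref{defs}, $K=1/Z$ and $B=S=C=0$. The connection is $\alpha=\gamma=0$, $\beta=\td Z/Z$. It is flat, so the metric is Ricci-flat. The metric is not flat, because the $m\wedge\td V$ component of the mirror of $R_\alpha$ is $-2K\tkap$. For example, $w=x+V^2/2$ gives
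\begin{equation}
\td s^2=-2\td U\td V+2\td Z\td W+\frac2Z(\td U-V\td Z)^2 .
\end{equation}
If $H$ is replaced by $\epsilon H$, then $C=\epsilon(1-\epsilon)H/Z$, and \eqref{Ff} holds only for $\epsilon=0,1$. These deformations therefore solve the full Einstein equation but not the linearized one.

\section{The solution space}

We return to \eqref{problem} and \eqref{falloff} with $g_{uu}\ne0$. In sections \ref{integ}--\ref{massless} we prove that \emph{$k$ is geodesic}. The solutions are then obtained in section \ref{exact}.

\subsection{Integrability conditions}\label{integ}

The NU coordinates are given by $U=u+rz\bz$, $V=r$, $Z=rz$, $W=r\bz$. The metrics \eqref{problem} have $Y=z$ and
\begin{equation}
k=\td u+r(\bz-\tY)\td z ,\qquad 2H=g_{uu} ,\qquad \rho=\frac1r ,\qquad \kappa=\sigma=\tau=0 .
\end{equation}
In the coordinates $(u,r,z,W)$,
\begin{equation}\label{ops}
D=\p_r+\tY\p_W ,\quad \tdel=\p_W ,\quad \Delta=\p_u ,\quad \delta=\frac1r(\p_z-W\p_u)+\tY\p_u .
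\end{equation}
Everywhere else $\p_r$ is taken at fixed $\bz$. We abbreviate
\begin{equation}
f'\equiv rDf=r\p_rf+(\tY-\bz)\p_\bz f ,\qquad \ell\equiv r\trho=\p_\bz\tY .
\end{equation}

Equations \eqref{Fb} and \eqref{Fd} give $B=2\mu(u,z)/r^2$. Applying $[D,\Delta]$ and $[\tdel,\Delta]$ to $K$ and using \eqref{FE}, we obtain $D\Psi_3=-2\rho\Psi_3-\rho\,\delta B$ and $\tdel\Psi_3=-\rho\Delta B$. Hence
\begin{equation}\label{Psi3}
r^3\Psi_3=2(\p_z\mu-W\p_u\mu)+\nu(u,z)\,r .
\end{equation}
Next we apply $[D,\delta]$ to $\tY$, with $\tkap=K/H$ and $\tsig=S/H$. By \eqref{defs} and \eqref{Ff}, the result is
\begin{equation}\label{Q}
Q\equiv r^2(S\trho-K\ttau)=\frac{r^2}2\big(\delta K-B\tsig+K^2+2\rho S\big) .
\end{equation}
The commutators $[D,\delta]$ and $[\delta,\tdel]$, applied to $K$ and $\tY$, give
\begin{align*}
D(\delta K-B\tsig)&=-2\rho(\delta K-B\tsig)+2\tkap(\delta B-\rho C-\Psi_3)+2\rho^2S ,\\
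\tdel(\delta K-B\tsig)&=2\trho(\delta B-\rho C-\Psi_3)+2\rho^2(2C+H\ttau+HK)+2\rho\Psi_3 .
\end{align*}
Adding the derivatives of $K^2+2\rho S$ from \eqref{FE}, we find
\begin{equation}\label{dQ}
DQ=\tkap\,\cN ,\qquad \tdel Q=\trho\,\cN+K(2\mu\rho-H) ,
\end{equation}
where
\begin{equation}\label{N}
\cN=r^2(\delta B-\Psi_3+BK)=2\tY\p_u\mu-\nu+2\mu K .
\end{equation}

\subsection{The leading order}\label{leading}

The definition of $B$ reads $\p_\bz g_{uz}-r^2\p_rg_{uu}=4\mu$, so
\begin{equation}\label{lead2}
M+\tfrac12\p_\bz^2c=4\mu .
\end{equation}
If $\mu\ne0$, then \eqref{lead1} and \eqref{lead2} imply $M\ne0$, and therefore $\tY=\cO(1)$.

From now until the end of section \ref{massless}, we assume $K\ne0$ and derive a contradiction. Suppose first that $\tY-\bz=\cO(r^{-1})$. Then $\ell\simeq1$, and the prime acts on leading terms as $r\p_r$. Let $H\asymp r^{-d}$, where $d\ge1$. From
\begin{equation}
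\frac{H'}H=1-\ell-\frac{rB}H ,\qquad \frac{K'}K=\frac{rB}H-1
\end{equation}
we get $K\asymp r^{d-1}$. This contradicts $K=H\tY'/r=\cO(r^{-2})$. Hence
\begin{equation}
\tY-\bz\asymp r^J ,\qquad J\ge0 .
\end{equation}

\subsection{The Kerr-Schild constraint for $\mu\ne0$}\label{massive}

In this case $J=0$ and $c\,\p_\bz c\ne0$. We first rearrange the solution as a series around $r=0$, where $K$ must appear at a fixed order.

Put $L=K/r$. By \eqref{Fc},
\begin{equation}\label{rH}
rH=\mu(1+r\p_W\tY)-\tfrac12r^4\p_WL .
\end{equation}
The definition of $K$ and \eqref{Fa} become
\begin{equation}\label{CK}
D\tY=\frac{r^2L}{rH} ,\qquad DL=\frac{L\,(r^3\p_WL-2\mu\,\p_W\tY)}{rH} .
\end{equation}
This system is regular at $r=0$. The expansions
\begin{equation}
\tY=\sum_{i\ge0}r^{-i}\tY_i(u,z,\bz) ,\qquad L=\sum_{i\ge0}r^{-3-i}L_i(u,z,\bz)
\end{equation}
are sums of homogeneous functions of $(r,W)$. We claim that all their terms continue analytically, along one path in $\bz=W/r$, to functions holomorphic at $r=0$, $W\neq0$.

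Equations \eqref{lead1} and \eqref{lead2} integrate to $c(\p_\bz c)^2=8\mu c^2+e(u,z)$. The leading terms are
\begin{equation}
\tY_0=\bz-\frac{2c}{\p_\bz c} ,\qquad (rH)_0=\frac{(\p_\bz c)^2}{8c} ,\qquad L_0=\frac{e}{2c\,\p_\bz c} .
\end{equation}
Fix a generic $(u,z)$. Continue $\bz=\int\td c\,(8\mu c+e/c)^{-1/2}$ along a path to $c=\infty$ on which $c(8\mu c^2+e)\ne0$. Near the end point, $\bz-\sqrt{c/2\mu}$ is holomorphic in $c^{-1/2}$. Hence $c^{-1/2}$ is a holomorphic function of $1/\bz$ with a simple zero. It follows that $\tY_0$, $\bz^3L_0$ and $(rH)_0$ are holomorphic at $\bz=\infty$, where $(rH)_0=\mu$. Along the whole path, including its end, $(rH)_0\ne0$ and $W-r\tY_0\ne0$. The continuation is holomorphic in $(u,z)$ near the chosen value.

For $i\ge1$, the $i$th terms of $(\tY,L)$ satisfy the linearization of \eqref{CK} about the leading terms, with a source built from the earlier terms. Its principal part is $(\p_r)_W+(\tY_0+A)\p_W$, where
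\begin{equation}
A=\frac{r^{-3}L_0}{(rH)_0^2}\begin{pmatrix}\mu r^3&-r^6/2\\ 2\mu^2&-\mu r^3\end{pmatrix} ,\qquad A^2=0 .
\end{equation}
By homogeneity this is a linear system of ordinary differential equations in the ratio $r:W$. Its leading matrix $W-r\tY_0-rA$ is invertible along the path. The claim follows by induction on $i$.

We now expand each homogeneous term in powers of $r/W$. A monomial $r^aW^b$ can only come from the term of degree $a+b$. Thus $\tY$ and $L$ become formal power series in $r$, whose coefficients are formal Laurent series in $1/W$. With \eqref{rH} and \eqref{Psi3}, the field equations are polynomial in $r^{\pm1}$, $W$, $\tY$, $L$ and their derivatives. At each degree they are finite identities, so they survive the continuation and the re-expansion. We have obtained a formal solution around $r=0$ with $L\ne0$.

In the rest of this subsection, $\cO(r^a)$ refers to $r\to0$ at fixed $W$, and a star denotes the value at $r=0$. The second equation in \eqref{CK} shows that $L_*\ne0$, since otherwise $L$ would vanish to all orders. By \eqref{ops} and \eqref{rH},
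\begin{equation}
rH=\mu(1+r\trho)+\cO(r^4) ,\qquad \tkap=\frac{L_*}\mu r^2+\cO(r^3) ,\qquad S,\,C=\cO(r^{-2}) .
\end{equation}
Equation \eqref{Q} can be written as
\begin{equation}
S\Big(2\trho-2\rho+\frac BH\Big)=\delta K+2K\ttau+K^2=\cO(1) .
\end{equation}
The bracket is $2r\trho^2+\cO(r^2)$. Hence $(r^2S)_*\trho_*^2=0$, and so $Q_*=(r^2S)_*\trho_*=0$. Now \eqref{dQ} gives
\begin{equation}\label{one}
\trho_*\cN_*=-\mu L_* ,\qquad Q=\frac{L_*\cN_*}{3\mu}r^3+\cO(r^4) .
\end{equation}
In particular $\trho_*\ne0$, and $\tilde t=\ttau/\trho$ is regular at $r=0$.

The commutators give $D\trho=\tdel\tkap-\trho^2$ and $D\ttau=\Delta\tkap-\trho\ttau$. Therefore $D\tilde t=\cO(r^2)$ and $D(1/\trho)=1+\cO(r^2)$. We apply $D$ to $Q/\trho=r^2(S-K\tilde t)$, use \eqref{Fa}, \eqref{Ff} and \eqref{dQ}, and divide by $\tkap$. The result is
\begin{equation}\label{Theta}
\frac Q\tkap+\frac\cN\trho=\Theta+\cO(r^3) ,\qquad \Theta\equiv r^2\big[C-(B+H\rho)\tilde t\,\big] .
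\end{equation}
On the other hand, \eqref{Fg} and $D(B+H\rho)=-3\rho B-H\rho\trho$ give
\begin{equation}
rD\Theta-2\Theta=r^3\Psi_3+6\mu\tilde t+\cO(r^3) .
\end{equation}
Applying $D$ at $r=0$ and using \eqref{Psi3} and \eqref{N}, we get $(D\Theta)_*=\cN_*$. The derivative of \eqref{Theta} at $r=0$ is then
\begin{equation}
\frac13\cN_*+\cN_*+\frac{2\mu L_*}{\trho_*}=\cN_* .
\end{equation}
So $\trho_*\cN_*=-6\mu L_*$. This contradicts \eqref{one}, because $\mu L_*\ne0$.

\subsection{The Kerr-Schild constraint for $\mu=0$}\label{massless}

We work again at large $r$, now with $B=0$. Define
\begin{equation}
E=rK ,\qquad T=r^2\tkap\,\tdel=\frac EH\p_\bz ,\qquad v=\ell' .
\end{equation}
Equations \eqref{Fa} and \eqref{Fc} give $E'=0$ and $\p_\bz E=-2H$, so $TE=-2E$. Also $r'=r$ and $Tr=0$. Since $r$ and $E$ are independent functions of $(r,\bz)$, the prime commutes with $T$. From \eqref{defs} and $\tdel\tkap=D\trho+\trho^2$ we obtain
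\begin{equation}\label{logH}
\frac{H'}H=1-\ell ,\qquad \frac{TH}H=-(2+v+\ell^2-\ell) .
\end{equation}
Their compatibility condition is the Burgers equation
\begin{equation}\label{Burgers}
T\ell=v'+(2\ell-1)v .
\end{equation}

Equations \eqref{dQ} integrate to $Q=\frac14E^2-\nu\tY+Q_0(u,z)$. Introduce
\begin{equation}\label{chipi}
\chi=\frac\nu H ,\qquad \pi=-\frac QE=-\frac E4+\frac{\nu\tY-Q_0}E ,\qquad s=\frac SK .
\end{equation}
The first two satisfy
\begin{equation}\label{dchi}
\chi'=(\ell-1)\chi ,\quad \pi'=\chi ,\quad T\chi=(2+v+\ell^2-\ell)\chi ,\quad T\pi=\ell\chi+2\pi+E .
\end{equation}
By \eqref{Q} and \eqref{Ff}, $r\ttau=s\ell+\pi$ and $rC=H(s'+s)$. Equations \eqref{Fg} and \eqref{Fh} become
\begin{equation}\label{seq}
s''=(\ell-1)s'+\chi-\pi ,\qquad Ts=(\ell-2)s'-\chi-\pi .
\end{equation}
With \eqref{Burgers} and \eqref{dchi}, the condition $T(s'')=(Ts)''$ reduces to
\begin{equation}\label{key}
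v\lambda=\Omega ,\qquad \lambda\equiv s'+\pi ,\qquad \Omega\equiv(1-\ell)\chi+\pi+\tfrac12E .
\end{equation}
We also record
\begin{equation}\label{dlam}
\lambda'=(\ell-1)\lambda+2\chi-\ell\pi ,\qquad \Omega'=[\ell(2-\ell)-v]\chi .
\end{equation}

So far these equations are exact. The fall-off of $g_{zz}$ says $H=\cO(r^{-1-2J})$, while $\tY'=\cO(r^{2J})$. Hence $E=H\tY'\asymp r^{-n}$ with $n\ge1$. Put $\varepsilon=2/n>0$. The equation $E'=0$ reads $r\p_rE=2H(\tY-\bz)$, so
\begin{equation}\label{EH}
E\simeq-\varepsilon H(\tY-\bz) ,\qquad H\asymp r^{-n-J} .
\end{equation}
Dividing $E/H=r\p_r\tY+(\tY-\bz)\ell$ by $\tY-\bz$ gives
\begin{equation}\label{ell}
\ell\simeq-J-\varepsilon .
\end{equation}

\paragraph{The case $J\ge1$.} For any $f$ one has $r\p_rf=f'+\theta\,Tf$, with $\theta=-r\p_rE/(2E)\simeq1/\varepsilon$. We apply this to $H$ and then to $\ell$. By \eqref{logH}, \eqref{Burgers} and \eqref{ell},
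\begin{equation}
v\simeq-J(J+1) ,\qquad \frac{v'}v+\ell-1\simeq J .
\end{equation}
Differentiating \eqref{key} and eliminating $\lambda$ gives
\begin{equation}\label{R1}
\Big(\frac{v'}v+\ell-1\Big)\Omega+v(3\chi-\ell\pi)+\ell(\ell-2)\chi=0 .
\end{equation}
If $\nu\ne0$, then $\pi\simeq-\chi/\varepsilon$ by \eqref{chipi} and \eqref{EH}, and $E$ is subleading. The leading term of \eqref{R1} is that of $\chi$ multiplied by
\begin{equation}
J+3J\varepsilon+\varepsilon^2+2\varepsilon+\frac J\varepsilon(J^2+J-1)>0 .
\end{equation}
If $\nu=0$, then $\chi=0$ and $\pi\ne0$. Moreover $\Omega\simeq\pi$ for $Q_0\ne0$, and $\Omega=-\pi$ for $Q_0=0$. The leading term of \eqref{R1} is that of $\pi$ multiplied by
\begin{equation}
J\big[\pm1-(J+1)(J+\varepsilon)\big]<0 .
\end{equation}
In each case \eqref{R1} fails.

\paragraph{The case $J=0$.} Now neither the prime nor $T$ raises the power of $r$. Hence $v$ and all its derivatives are $\cO(r^{-1})$. Let $r^a$ be the highest power occurring in $\chi$, $\pi$ and $E$, and write $\approx$ for equality modulo $\cO(r^{a-1})$. We assume no bound on $\lambda$. By \eqref{seq} and \eqref{dlam},
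\begin{equation}
\lambda'=(\ell-1)\lambda+\cO(r^a) ,\qquad T\lambda=[v+(\ell-1)(\ell-2)]\lambda+\cO(r^a) .
\end{equation}
The derivatives of \eqref{key} therefore give
\begin{align*}
\lambda v'&\approx\Omega'-(\ell-1)\Omega ,\\
\lambda v''&\approx\Omega''-2(\ell-1)\Omega'+(\ell-1)^2\Omega ,\\
\lambda\,Tv&\approx T\Omega-(\ell-1)(\ell-2)\Omega .
\end{align*}
By \eqref{Burgers}, $Tv=v''+(2\ell-1)v'+2v^2$. We multiply this by $\lambda$ and use $\lambda v^2=v\Omega\approx0$, to find
\begin{equation}
T\Omega\approx\Omega''+\Omega'-2(\ell-1)\Omega .
\end{equation}
Here $\Omega''+\Omega'\approx\ell^2(2-\ell)\chi$ and $T\Omega\approx[(1-\ell)(2-\ell+\ell^2)+\ell]\chi+2\pi$. Thus
\begin{equation}\label{R2}
2\ell(1-\ell)\chi+2\ell\pi+(\ell-1)E\approx0 .
\end{equation}
Applying the prime gives $2\ell^2(2-\ell)\chi\approx0$. Since $\ell\simeq-\varepsilon<0$, this means $\chi\approx0$.

If $\nu\ne0$, then $\chi\asymp r^n$ and $a=n$, which is a contradiction. If $\nu=0$ and $Q_0\ne0$, then $\pi\asymp r^n$ is the only leading term in \eqref{R2}. If $\nu=Q_0=0$, then $\pi=-E/4$, $a=-n$, and \eqref{R2} reads $(\ell-2)E\approx0$. Both are again impossible.

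This completes the proof that $K=0$.

\subsection{Exact solutions}\label{exact}

With $K=0$, equation \eqref{Fc} gives $H=\mu(\rho+\trho)$. So $\mu\ne0$, and $\tY=\cO(1)$ by section \ref{leading}. The steps leading to \eqref{GS}, \eqref{famII} and \eqref{dP} use only differentiation and algebra, so they apply to formal series.

If $\trho=0$, then $\tY$ depends only on $(u,z)$, and $Hk\wedge m=\mu\,\td u\wedge\td z$. Thus \eqref{famII} holds for arbitrary $\mu(u,z)$ and $\tY(u,z)$. We write $2\mu=p^2$ and $\tY=-q/p$.

If $\trho\ne0$, the mirror of \eqref{GS} gives $\tsig=0$, and the metric is of Kerr type with $t=0$. By \eqref{dP} and $\delta\tilde t=-\rho\tilde t^2$, we have $P=a_0-a_1z$ with constants $a_0,a_1$. The remaining equations say that $\td\tY$ is proportional to $P\tm-a_1k$. Call a series \emph{invariant} if its differential has this property. Explicitly, $f$ is invariant when
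\begin{equation}\label{inv}
r\p_rf=(\bz-\tY)\p_\bz f ,\qquad P\p_uf=-\frac{a_1}r\p_\bz f ,\qquad P\p_zf=-a_1r\p_rf .
\end{equation}
Besides $\tY$, the series
\begin{equation}\label{omega}
\omega=Pr(\bz-\tY)-a_1u
\end{equation}
is invariant, since $\td\omega=P\tm-a_1k-Pr\,\td\tY$. For an invariant $f=f_0+\cO(r^{-1})$, equations \eqref{inv} show that $f_0$ depends only on $\bz$ and that $(\bz-\tY_0)\p_\bz f_0=0$. Taking $f=\tY$, we see that $\tY_0$ is either $\bz$ or a constant.

If $\tY_0=\bz$, then $\omega=G(\bz)+\cO(r^{-1})$ for some holomorphic $G$. The invariant $\omega-G(\tY)$ is $\cO(r^{-1})$, so it vanishes by the first equation in \eqref{inv}.

If $\tY_0$ is constant, then $\omega\asymp r$, and every $\cO(1)$ invariant has a constant limit. Subtracting this limit and multiplying by $\omega$ repeatedly, we obtain $\tY=\Gamma(1/\omega)$, where $\Gamma$ is a power series with constant coefficients.

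Conversely, either relation determines $\tY$ order by order and makes $\td\tY$ proportional to $P\tm-a_1k$. We have reached the main result.

\medskip
\noindent\emph{The formal vacuum solutions of \eqref{problem} and \eqref{falloff} are, locally near generic points, exactly the following:}
\begin{subequations}
\begin{align}
h&=r\big[c(u,z)+f(r,z)\big]\td z^2 ,\label{solA}\\
h&=\frac1r\big[p\,\td u+r(p\bz+q)\td z\big]^2 ,\label{solB}\\
h&=\frac{2(1+\p_\bz\tY)}{r\,(a_0-a_1z)^3}\big[\td u+r(\bz-\tY)\td z\big]^2 .\label{solC}
\end{align}
\end{subequations}
\emph{Here $c(u,z)$, $p(u,z)$, $q(u,z)$ and $f=\cO(r^{-1})$ are arbitrary, and $(a_0,a_1)\neq(0,0)$ are constants. With $\omega$ as in \eqref{omega}, the function $\tY$ is determined by}
\begin{equation}
\omega=G(\tY) ,\quad \tY=\bz+\cO(r^{-1}) ,\qquad\text{\emph{or}}\qquad \tY=\Gamma(1/\omega) ,\quad \tY=\Gamma(0)+\cO(r^{-1}) ,
\end{equation}
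\emph{where $G$ is any holomorphic function and $\Gamma$ is any power series.}
\medskip

By the implicit function theorem, the expansion converges for large $r$ whenever the free series $f$ or $\Gamma$, if present, converges.

\section{Discussion}

We have determined the whole solution space of Kerr-Schild form in NU gauge. The shear of \eqref{solC} is $0$ or $2(\bz-\Gamma(0))^2/P^3$, so this family has no news. A function $c$ is locally the shear of a solution if and only if
\begin{equation}\label{square}
c=\big[p(u,z)\bz+q(u,z)\big]^2 .
\end{equation}
When the news is non-zero and $p\ne0$, the shear determines the metric, which is \eqref{solB}.

Condition \eqref{square} is stronger than the low-order conditions of \cite{MZ}. For example, $c=\bz^{2/3}$ and $M=\frac19\bz^{-4/3}$ solve the supplementary equations and the first two constraints there, but belong to no solution. The examples of \cite{MZ} can also be decided. The data $M=0$, $c=c_0(u,z)$, with a term $N_0(z)/r$ in $g_{uz}$, extend only if $N_0=0$. The data $c=c_2(u,z)\bz^2$, with a non-zero term $\tilde f_1(z)/(r\bz)$ in $g_{zz}$, extend only if $c_2=2/P^3$, in which case there is no news.

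The radiating metrics \eqref{solB} are half-flat with $\Psi_2=-p^2/r^3$, so they are not pp-waves for $p\ne0$. As geometries they belong to the algebraically special half-flat spaces studied in \cite{FJN}. What we have shown is that, together with the pp-waves, they exhaust the radiating Kerr-Schild solutions in this gauge. They have a simple double copy. One has $h=A^2/\phi$ with
\begin{equation}
\phi=\frac1r ,\qquad A=\frac pr\,\td u+(p\bz+q)\td z .
\end{equation}
The scalar $\phi=1/V$ is harmonic. The field strength $\td A$ is a combination of $\Sigma_0=r\,\td u\wedge\td z$ and $\Sigma_1=r^2\td z\wedge\td\bz-\td u\wedge\td r$. It is thus self-dual and solves the Maxwell equation on flat space. Equation \eqref{square} states that the shear is the square of the radiative datum $A_z$. In particular, the change of shear between two retarded times, which measures the displacement memory, equals the change of $A_z^2$.

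Two questions are not settled here. We assumed analytic coefficients and integer powers of $1/r$, and have not treated logarithmic terms. We have also not classified the non-geodesic solutions outside the class \eqref{problem}, \eqref{falloff}. Section \ref{nongeod} shows that they exist, and section 3.1 shows that each of them is foliated by totally null planes and obeys \eqref{FE}.

\end{document}
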